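# Short proofs of the Goldwasser–Talbot theorems on unions of cliques in the hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldwasser and Talbot proved that a non-trivial union of 39 or more cliques of different weights is not 2-Ramsey for vertex colourings of the hypercube. We give a one-page proof from first principles, which also lowers 39 to 38. It needs no reduction to odd weights, no Ramsey theorem, no dependency graph and no Local Lemma. In a separate section we use Parseval's identity to give one short proof of their two classification theorems, for two and for three cliques.

## 1. Introduction

The vertices of the hypercube $Q_n$ are the subsets of $[n]$. Two are adjacent if they differ in one element. A *copy* of a family $S\subseteq 2^{[d]}$ is its image under an injective edge-preserving map $Q_d\to Q_n$. The family $S$ is *2-Ramsey* if, for all large $n$, every 2-colouring of the vertices of $Q_n$ contains a monochromatic copy of $S$.

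A *clique* of *weight* $a$ and *surplus* $t$ is the family of all $a$-subsets of a set $K$ of size $a+t$. Cliques are *vertex-disjoint* if their sets $K$ are disjoint.

### Previous results

Goldwasser and Talbot [5] proved that a vertex-disjoint union of at least 39 cliques of distinct weights, each of surplus at least 2, is not 2-Ramsey. This is their Theorem 18, in the numbering of the arXiv version, and their Lemma 6 extends it to overlapping cliques. To our knowledge, theirs is the only proof in the literature and 39 is the best known constant. Their proof has four stages.

1. They reduce to odd weights by a rescaling result (Proposition 17). Its proof uses the classification for two cliques (Theorem 11). It also uses an equivalence with colourings of $\mathbb Z$, which rests on Ramsey's theorem (Theorem 2 and Lemmas 3–5).
2. They colour $\mathbb Z$ randomly in blocks of two. Using oddness, they compute the probability of a bad event according to how the blocks lie.
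3. They bound the degree of a dependency graph by counting differences of weights.
4. They apply the Lovász Local Lemma [4].

### What is new

**Theorem 1.** *A union of at least 38 cliques of distinct weights, each of surplus at least 2, is not 2-Ramsey. The cliques need not be vertex-disjoint.*

Section 2 is the whole proof, and it quotes no other result. From [5] we keep the random block colouring and the description of the layers that a clique can occupy, which we reprove. There are two changes.

- Stages 1 and 2 are replaced by a short correlation inequality, Lemma 3. It is insensitive to the arithmetic of the weights, so no reduction and no cases are needed.
- Stages 3 and 4 are replaced by a direct induction that adds one block at a time. The only count it needs is $2\cdot37\cdot2=148$.

This style of induction is related to the proof of the Local Lemma. We take it from Rosenfeld [8] and Wanless and Wood [9]; see also Bernshteyn [2]. The gain in the constant is a by-product, and we do not suggest that 38 is optimal.

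Goldwasser and Talbot also determined which vertex-disjoint unions of two cliques are 2-Ramsey (Theorem 11). They showed that a vertex-disjoint union of three cliques of distinct weights is 2-Ramsey exactly when each of its pairs is (Theorem 13). That proof uses three periodicity lemmas and five cases, some of which are only sketched. The following statement combines both results, and Section 3 gives a new, complete proof of it.

**Theorem 2.** *Let $S$ be a vertex-disjoint union of two or three cliques, with weights $a_i$ and surpluses $t_i\ge0$. Let $2^{r_i}$ be the largest power of 2 dividing $a_i$. Then $S$ is not 2-Ramsey if and only if*

$$
r_i<r_j\quad\text{and}\quad t_i,t_j\ge\min(r_i,2)\qquad\text{for some } i,j. \tag{$*$}
$$

A clique of weight 0 is $\{\emptyset\}$ whatever its surplus. In Theorem 2 we give it $r=\infty$ and $t=2$.

## 2. Proof of Theorem 1

By discarding cliques, we may assume that the union $S$ consists of 37 cliques whose weights $a_1,\dots,a_{37}$ are distinct and different from 1. Fix $n$. We will colour the integers red and blue, and give each vertex $A$ of $Q_n$ the colour of $|A|$.

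A *run* is an arithmetic progression of integers with difference 2. A *transversal* is a set $\{b+\sigma_1a_1,\dots,b+\sigma_{37}a_{37}\}$ with $b\in\mathbb Z$ and $\sigma_i\in\{-1,1\}$.

### The sizes that occur in a copy

Opposite edges of a 4-cycle in a cube have the same direction. So every embedding $Q_d\to Q_n$ has the form $A\mapsto\pi(A)\triangle B$, with $\pi:[d]\to[n]$ injective and $B\subseteq[n]$. Consider a clique of weight $a$ and surplus $t$ on $K$, and put $b=|B|$ and $k=|\pi(K)\cap B|$. The sizes of the sets in its image are

$$
\{\,b+a-2j:\ \max(0,k-t)\le j\le\min(a,k)\,\},\tag{1}
$$

where $j$ stands for $|\pi(A)\cap B|$. Either $j$ takes the value $0$ or $a$, or it ranges over $k-t,\dots,k$. Thus

$$
\text{the set (1) contains } b+a \text{ or } b-a,\text{ or is a run of } t+1 \text{ points.}\tag{2}
$$

The number $b$ is the same for all the cliques. Hence the sizes in any copy of $S$ include a transversal or a run of three points. It suffices to colour $\{0,\dots,n\}$ so that no transversal and no run of three points inside it is monochromatic.

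### A random colouring

Partition $\mathbb Z$ into *dominoes* $\{x,x+2\}$ with $x\equiv0,1\pmod4$. Colour each domino red–blue or blue–red, using independent fair coins. Every run of three points contains a domino, so it is never monochromatic.

**Lemma 3.** *Let $T_1,\dots,T_m$ be disjoint finite sets of integers, none containing a domino. The probability that each $T_i$ contains a red point is at most $\prod_i(1-2^{-|T_i|})$.*

*Proof.* Let $E$ be the event that $T_m$ is all blue, so that $\Pr(E)=2^{-|T_m|}$. Let $F$ be the event that each of $T_1,\dots,T_{m-1}$ contains a red point. Let $F'\supseteq F$ require this only of those sets that meet no domino met by $T_m$. When $E$ holds, the other sets contain a red point automatically, so $E\cap F=E\cap F'$. Since $E$ and $F'$ are independent,

$$
\Pr(F\setminus E)=\Pr(F)-\Pr(E)\Pr(F')\le(1-2^{-|T_m|})\Pr(F).
$$

Induction on $m$ finishes the proof. $\square$

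### Adding one domino at a time

Call a finite union $V$ of dominoes *clean* if it contains no monochromatic transversal. Let $p(V)$ be the probability that $V$ is clean.

**Lemma 4.** *For every domino $D\subseteq V$, we have $p(V)\ge\frac{72}{73}\,p(V\setminus D)$.*

*Proof.* We use induction on $|V|$. Put $U=V\setminus D$. If $U$ is clean and $V$ is not, then some monochromatic transversal in $V$ has a point $x=b+\sigma_ia_i$ in $D$. There are $2\cdot37\cdot2=148$ choices of $(x,i,\sigma_i)$, and each determines $b$.

Fix one choice. Let $M$ be the event that each of the 36 sets

$$
T_j=\{b-a_j,\,b+a_j\}\cap V\qquad(j\ne i)
$$

contains a point of the same colour as $x$. These sets and $\{x\}$ are disjoint. None is a domino, because $a_j\ne1$. Lemma 3, applied once for each colour, gives

$$
\Pr(M)\le2\cdot\tfrac12\cdot(3/4)^{36}=(3/4)^{36}.
$$

Obtain $W$ from $U$ by deleting the at most 72 dominoes that meet some $T_j$. Then $M$ is independent of the colouring of $W$. By induction, $p(W)\le(73/72)^{72}p(U)\le e\,p(U)$. Therefore

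$$
\Pr(M\text{ holds and }U\text{ is clean})\le\Pr(M)\,p(W)\le e\,(3/4)^{36}\,p(U).
$$

Summing over the 148 choices gives

$$
p(U)-p(V)\le148\,e\,(3/4)^{36}\,p(U)\le p(U)/73,
$$

because $148\cdot73\cdot e<29711<31^3<(4/3)^{36}$. $\square$

Since $p(\emptyset)=1$, Lemma 4 gives $p(V)>0$ for every $V$. Taking $V\supseteq\{0,\dots,n\}$ gives the required colouring and proves Theorem 1. $\blacksquare$

## 3. Two and three cliques

This section is not needed for Theorem 1. Write $+1$ for red and $-1$ for blue, and let $[u,v]_2=\{u,u+2,\dots,v\}$.

For $b\in\mathbb Z$, call the sets (1) with $0\le k\le a+t$ the *footprints* of the clique at $b$. Taking $k=0$, $k=a+t$ and $t\le k\le a$ shows that

$$
\{b+a\},\ \{b-a\}\text{ and all runs of }t+1\text{ points in }[b-a,b+a]_2\text{ are footprints at }b.\tag{3}
$$

Call $c:\mathbb Z\to\{\pm1\}$ *avoiding* if there is no $b$ at which one can choose a footprint of each clique so that their union is monochromatic. The next reduction is from [5]; see [1] for a recent generalisation of its layering step.

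**Lemma 5.** *A vertex-disjoint union $S\subseteq2^{[d]}$ of cliques fails to be 2-Ramsey if and only if it has a periodic avoiding colouring.*

*Proof.* If $c$ is avoiding, colour each vertex $A$ by $c(|A|)$. By (1), no copy of $S$ is monochromatic.

For the converse we use Ramsey's theorem [7]: for all $j$ and $m$, every 2-colouring of the $j$-subsets of a large enough set is constant on the $j$-subsets of some $m$-set. Fix a large $m$, and take a colouring of a much larger cube with no monochromatic copy of $S$. Applying Ramsey's theorem for $j=1,\dots,m$ in turn gives such a colouring of $Q_m$ of the form $A\mapsto c(|A|)$.

For $d\le b\le m-d$, every choice of footprints at $b$ is realised by a map $A\mapsto A\triangle B$. Indeed, we can choose the intersections of $B$ with the disjoint sets $K$ freely, and then pad $B$ to size $b$ from $[m]\setminus[d]$. So no such choice is monochromatic.

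Since $m$ is large, two values $b_1<b_2$ in this range give the same word $c(b-d),\dots,c(b+d)$. The restriction of $c$ to $[b_1-d,b_2+d]$ then extends to $\mathbb Z$ with period $b_2-b_1$. The extension has no new words of length $2d+1$, so it is avoiding. $\square$

### Condition $(*)$ is sufficient

Put $r=r_i$. If $r=0$, the colouring $c(x)=(-1)^x$ is avoiding. Otherwise take

$$
c(x)=(-1)^{\lfloor x/2\rfloor}\quad(r=1),\qquad c(x)=(-1)^{\lfloor x/2\rfloor+\lfloor x/2^r\rfloor}\quad(r\ge2).
$$

Then $c(x+2^r)=-c(x)$. No run of $\min(r,2)+1$ points is monochromatic; for $r\ge2$ this holds because each domino gets both colours. By (2), a monochromatic footprint of clique $i$ at $b$ has colour $c(b\pm a_i)=-c(b)$. A monochromatic footprint of clique $j$ has colour $c(b\pm a_j)=c(b)$. So $c$ is avoiding.

### Condition $(*)$ is necessary

Let $c$ be avoiding, with even period $N$, and suppose that $(*)$ fails. If there are only two cliques, list one of them twice.

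We use the fact that monochromatic triples in a 2-colouring can be counted from pairs. This idea goes back to Goodman [6]; see [3] for arithmetic versions. Put

$$
f_i(b)=\tfrac12\bigl(c(b+a_i)+c(b-a_i)\bigr)\in\{-1,0,1\}.
$$

By (3), at every $b$ one of $f_1,f_2,f_3$ equals $1$ and another equals $-1$. Hence

$$
1+f_1f_2+f_1f_3+f_2f_3=0.
$$

Write $c(x)=\sum_\theta\hat c(\theta)e^{\mathrm i\theta x}$, where $\theta$ ranges over the multiples of $2\pi/N$ in $[0,2\pi)$. Then $\sum_\theta|\hat c(\theta)|^2=1$, and $f_i$ has Fourier coefficients $\hat c(\theta)\cos a_i\theta$. Averaging the identity over $b$ and using Parseval's identity gives

$$
\sum_\theta|\hat c(\theta)|^2\Bigl(\prod_{i=1}^3(1+\cos a_i\theta)+\prod_{i=1}^3(1-\cos a_i\theta)\Bigr)=0.
$$

Both products are nonnegative. Therefore

$$
\hat c(\theta)\ne0\ \Longrightarrow\ \cos a_i\theta=-1\text{ and }\cos a_j\theta=1\text{ for some }i,j.\tag{4}
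$$

In (4), $a_i\theta/\pi$ is odd and $a_j\theta/\pi$ is even, so $r_i<r_j$. Thus the $r_i$ are not all equal. Since $(*)$ fails, all the weights are even.

Now (4) gives $\hat c(0)=\hat c(\pi)=0$, so $c$ has mean zero on each parity class. There is therefore a longest monochromatic run $[u,v]_2$. After translating and swapping colours, we may assume that it is red and that $u$ is even.

Suppose that $u=v$, so that $c(x+2)=-c(x)$ for all $x$. A clique of surplus 0 then has footprints of both colours at $b=0$. So two cliques of positive surplus must satisfy $c(a_i)\ne c(a_j)$, that is, $a_i\not\equiv a_j\pmod4$. These two satisfy $(*)$, a contradiction. Hence $u<v$.

Call a clique *thin* if $t\le1$ and $a\ge2t+2$. Every other clique has $t\ge2$ or $(a,t)=(2,1)$. Two non-thin cliques with different values of $r$ would satisfy $(*)$. So all non-thin cliques have the same $r$, and at least one clique is thin.

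**Case 1: at least two cliques are thin,** say cliques 1 and 2. By (3), for every $b\in[u-2,v+2]_2$ both have a footprint at $b$ inside the red run $[u,v]_2$. So $b+a_3$ is blue for all these $b$. This gives a longer monochromatic run, a contradiction.

**Case 2: exactly one clique is thin,** say clique 3. Then $r_1=r_2$, so one of the two indices in (4) is always 3. Thus $\cos a_3\theta=\pm1$ whenever $\hat c(\theta)\ne0$, and $c$ has period $2a_3$.

For every even $b$, the run $[b-a_3,b+a_3]_2$ therefore contains a red translate of $\{u,u+2\}$. So clique 3 has a red footprint at $b$, and one of $f_1(b),f_2(b)$ must be $-1$. In particular $f_1+f_2\le0$ on the even integers. Its mean there is zero, so $f_1(b)=-f_2(b)=\pm1$ for all even $b$.

It follows that $c(a_1)\ne c(a_2)$, and that $c$ has periods $2a_1$ and $2a_2$ on the even integers. But $r_1=r_2$ makes $a_1-a_2$ a multiple of $2\gcd(a_1,a_2)$, so $c(a_1)=c(a_2)$. This contradiction proves Theorem 2. $\blacksquare$
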